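# The structure of Kähler manifolds of quasi-constant holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In complex dimension $n\ge3$ we give local normal forms for all Kähler metrics of quasi-constant holomorphic sectional curvature, near every point where that curvature is not constant. No hypothesis on the distribution is made. We also prove a global version for complete metrics. In every dimension $n\ge2$ we classify the compact examples having no open subset of constant holomorphic sectional curvature: they are local products or $\mathbb{CP}^1$-bundles with metrics of Calabi type.

## 1. Introduction

Throughout, $(M,g,J)$ is a connected Kähler manifold of complex dimension $n=m+1\ge2$, and $H(X)=R(X,JX,JX,X)$ for unit vectors $X$.

Following Ganchev and Mihova [GM1], $M$ is **QCH** if there is a smooth complex line bundle $L\subset TM$ such that $H(X)$ depends only on the point and on the length of the projection $X_L$. We put $D=L^\perp$. By the pointwise argument of [GM1, §2], the condition means that
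$$H(X)=a+b|X_L|^2+c|X_L|^4 .$$
We call $M$ **pointwise QCH** if every tangent space contains such a line, with no continuity required. Let $W\subset M$ be the open set of points at which $H$ is not constant on the unit sphere.

### Previous results

* For $n\ge3$, the classification in [GM1, §5] assumes that $D$ is a "$B_0$-distribution", so in particular nowhere integrable. It also assumes $a+k^2>0$, where $k$ measures the non-integrability. The metrics are then locally those with a potential $f(|z|^2)$. The other signs of $a+k^2$ are treated in [GM2], still for $B_0$-distributions.
* Jelonek [J1] classified compact QCH manifolds under four assumptions: $n\ge3$, $M$ is simply connected, the set $\{k\ne0\}$ is nonempty, and $b\neq0$ on a dense subset of that set.
* For $n=2$, let $\bar J$ equal $J$ on $L$ and $-J$ on $D$. If $\bar J$ is integrable and locally conformally Kähler, the metric is locally a product, of Calabi type, orthotoric or hyperkähler [J2]; see also [ACG]. Further results for integrable $\bar J$ are in [JM, J4, J5]. Compact surfaces with $\bar J$ and one of the two distributions integrable are treated in [J3]. I know of no compact classification without an assumption on $\bar J$.

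### The models

**Calabi models** [C]. Let $\Sigma^{2m+1}$ be a connected manifold with a contact form $\vartheta$. Let $h$ be a Kähler structure transverse to the Reeb flow, with Kähler form $d\vartheta$. Let $\varphi$ be smooth on an interval $I\subset(0,\infty)$ and positive on its interior $I^\circ$. On $\Sigma\times I^\circ$ put
$$g=\tau h+\frac{d\tau^2}{\varphi(\tau)}+\varphi(\tau)\vartheta^2,\qquad \omega_g=d(\tau\vartheta).\tag{1}$$
The line $L$ is spanned by $\partial_\tau$ and the Reeb field.

If $I$ contains an endpoint $\tau_0$, we require that the Reeb flow be a free circle action, of period $\ell$, and that $\varphi(\tau_0)=0$ and $|\varphi'(\tau_0)|=4\pi/\ell$. The circles are then collapsed at $\tau_0$. For compact $I$ this gives a bundle $\mathbb P(E\oplus\mathcal O)$ over $Y=\Sigma/S^1$, where $E$ is a Hermitian line bundle whose curvature is a nonzero constant multiple of $\omega_h$. The model *has complete levels* if $h+\vartheta^2$ is complete.

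**Ruled models.** Let $\mathbb X$ be the simply connected complex space form of dimension $n$ with $H=4B$. Let $G$ be its group of holomorphic isometries, with Lie algebra $\mathfrak g$. A *hyperplane* is a complete totally geodesic complex hypersurface $\Pi\subset\mathbb X$. Let $\kappa_\Pi\in\mathfrak g$ generate the unit-speed rotation about $\Pi$.

Take any smooth family of hyperplanes $\Pi(x,y)$ and any smooth real function $\lambda(x,y)$ on a square centred at $0\in\mathbb R^2$. On the manifold $\{(x,y,z):z\in\Pi(x,y)\}$ define a $T\mathbb X$-valued 1-form
$$\Theta=dz+A(x,y)|_z\,dx,\qquad A(x,y)=\int_0^y\lambda(x,t)\,\kappa_{\Pi(x,t)}\,dt\in\mathfrak g.\tag{2}$$
The ruled model is the open set on which $\Theta$ is invertible, with $g$ and $J$ pulled back from $\mathbb X$ by $\Theta$.

### Results

**Theorem A.** *Let $M$ be pointwise QCH with $n\ge3$, and let $N$ be a component of $W$. Exactly one of the following holds on all of $N$.*

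1. *$N$ is locally the product of a Riemann surface and a non-flat complex space form.*
2. *$N$ is locally a Calabi model in which $h$ has constant holomorphic sectional curvature.*
3. *$N$ is locally a ruled model, for a fixed constant $B$.*

*Conversely, all these metrics are Kähler and QCH. If $M$ is complete, then moreover:*

* *In case 1, $N=M$.*
* *In case 2, $N$ is covered by a single Calabi model with complete levels.*
* *In case 3, $B\le0$. If $B=0$, then $N$ is locally the product of a Riemann surface and $\mathbb C^{m}$. If $B<0$, then $N$ has infinite volume; this case occurs.*

**Theorem B.** *Let $M$ be a compact QCH manifold of any dimension $n\ge2$. Suppose that no nonempty open subset has constant holomorphic sectional curvature, that is, $W$ is dense. Then one of the following holds.*

1. *$L$ is parallel, and $M$ is locally the product of a Riemann surface and a Kähler manifold $Y$.*
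2. *$M$ is a Calabi model $\mathbb P(E\oplus\mathcal O)\to Y$ over a compact Kähler manifold $Y$. The fibres are tangent to $L$, after possibly exchanging $L$ and $D$ if $n=2$.*

*In both cases $Y$ has constant holomorphic sectional curvature if $n\ge3$, and its curvature is unrestricted if $n=2$. Conversely, all these manifolds are QCH.*

Theorem A removes the hypotheses on $D$ from [GM1, GM2], including its continuity, and is global. The classification of [GM1] is the part of case 2 where $h$ has positive curvature and $\varphi>0$.

Theorem B removes from [J1] the dimension restriction, simple connectivity and the assumption $k\not\equiv0$. The hypotheses of [J1] imply that $W$ is dense, by [J1, Theorem 5.1]. For surfaces, the integrability of $\bar J$ is now a conclusion. For real-analytic metrics, the density of $W$ only says that $M$ is not a space form.

Section 7 shows that Theorem B is false without the density assumption. In that situation Theorem A still describes every component of $W$ when $n\ge3$. We do not list the ways these components can be joined along $M\setminus W$, nor the complete ruled metrics with $B<0$.

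## 2. The Bianchi identity

Regard $TM$ as a complex vector bundle. Use unitary frames with $e_0\in L$ and $e_1,\dots,e_m\in D$, with dual $(1,0)$-forms $\theta^i$, connection forms $\nabla e_j=\omega^i_je_i$, and curvature $\Omega=d\omega+\omega\wedge\omega$. Greek indices run from $1$ to $m$. Put
$$\sigma_0=\theta^0\wedge\bar\theta^0,\qquad\sigma_D=\theta^\alpha\wedge\bar\theta^\alpha,\qquad\sigma=\sigma_0+\sigma_D=-2i\omega_g .$$
Write $a=4B+2u$, $b=-4u$, $c=2u+2v$, so that
$$H(X)=4B+2u|X_D|^4+2v|X_L|^4,\qquad W=\{(u,v)\ne(0,0)\}.$$
Since $H$ determines the curvature, the QCH condition is
$$\Omega^i_j=B(\theta^i\wedge\bar\theta^j+\delta_{ij}\sigma)+S^i_j,\tag{3}$$
where $S^0_0=v\sigma_0$, $S^\alpha_0=0$ and $S^\alpha_\beta=\frac u2(\theta^\alpha\wedge\bar\theta^\beta+\delta_{\alpha\beta}\sigma_D)$.

**Lemma 1.** *If $M$ is pointwise QCH and $n\ge3$, then $L,B,u,v$ are unique and smooth on $W$.*

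*Proof.* At a point of $W$, the function $H$ on $\mathbb P(T_xM)$ is a nonconstant polynomial of degree at most two in $|X_L|^2$. Its critical set consists of the point $L$, the hyperplane $\mathbb P(D)$ and at most one real hypersurface. Since $m\geq 2$, the line $L$ is the only isolated critical point. Hence the map $(B,u,v,L)\mapsto H$ is injective on $\{(u,v)\ne0\}$.

This map is an immersion. Indeed, varying $L$ changes $H$ by a nonzero function that is odd under $X_L\mapsto-X_L$, while varying $(B,u,v)$ changes it by a nonzero even function. The inverse is continuous because the space of lines is compact. So the map is an embedding, and the lemma follows. ∎

Put $\gamma^\alpha=\omega^\alpha_0$. Let $d'$ be the exterior covariant derivative for the connections induced on $L$ and $D$. The structure equations give
$$d'\theta^0=\bar\gamma^\alpha\wedge\theta^\alpha,\qquad d'\theta^\alpha=-\gamma^\alpha\wedge\theta^0,\qquad d'\gamma^\alpha=B\,\theta^\alpha\wedge\bar\theta^0.\tag{4}$$
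The $(\alpha,0)$ entry, the $(0,0)$ entry and the trace over $D$ of the second Bianchi identity are
$$dB\wedge\theta^\alpha\wedge\bar\theta^0+v\,\gamma^\alpha\wedge\sigma_0=\tfrac u2(\theta^\alpha\wedge\bar\theta^\beta\wedge\gamma^\beta+\sigma_D\wedge\gamma^\alpha),\tag{5}$$
$$dB\wedge(2\sigma_0+\sigma_D)+d(v\sigma_0)=0,\qquad dB\wedge(m\sigma_0+n\sigma_D)+\tfrac n2d(u\sigma_D)=0.\tag{6}$$
Expand
$$\gamma^\alpha=P^\alpha_\beta\theta^\beta+Q^\alpha_\beta\bar\theta^\beta+r^\alpha\theta^0+s^\alpha\bar\theta^0,$$
and put
$$P=\tfrac1mP^\alpha_\alpha,\qquad p=P\theta^0+\bar P\bar\theta^0,\qquad q=\bar s^\alpha\theta^\alpha+s^\alpha\bar\theta^\alpha .$$
The real 1-forms $p,q$, the vector field $s=s^\alpha e_\alpha$ and the length of $r=r^\alpha e_\alpha$ do not depend on the frame.

Part (a) of the next lemma is a form of the integrability conditions in [GM1, §3].

**Lemma 2.** *(a) If $m\ge2$, then on $W$ we have $P^\alpha_\beta=P\delta_{\alpha\beta}$, $Q=0$, and*
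$$ur=us=0,\qquad dB=vp,\qquad du=-(u+2v)p,\qquad (dv-vq)|_D=0.\tag{7}$$
*(b) If $m=1$, then*
$$vQ=0,\qquad ur=0,\qquad dB=vp-uq,\qquad (du+(u+2v)p)|_L=0.\tag{8}$$

*Proof.* The terms of (5) containing $\sigma_0$ give $vQ=0$ and $vP^\alpha_\beta=B_0\delta_{\alpha\beta}$, where $B_0$ is the $\theta^0$-coefficient of $dB$. The terms containing $\theta^0$ but not $\bar\theta^0$ give $ur=0$. Those containing $\bar\theta^0$ but not $\theta^0$ give
$$dB|_D\wedge\theta^\alpha=\tfrac u2(s^\beta\theta^\alpha\wedge\bar\theta^\beta+s^\alpha\sigma_D).$$
For $m=1$ this says $dB|_D=-uq$. For $m\ge2$ its $(2,0)$-part gives $dB|_D=0$, and then $us=0$.

Suppose $m\ge2$ and $u\ne0$. Put $\pi^\alpha=P^\alpha_\beta\theta^\beta$ and $\zeta^\alpha=Q^\alpha_\beta\bar\theta^\beta$. The remaining terms of (5) give, for all $\alpha,\beta$,
$$\theta^\alpha\wedge\pi^\beta+\theta^\beta\wedge\pi^\alpha=0,\qquad \delta_{\alpha\beta}\,\bar\theta^\mu\wedge\zeta^\mu+\bar\theta^\beta\wedge\zeta^\alpha=0 .$$
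The first equation makes $(P^\alpha_\beta)$ scalar. The trace of the second gives $\bar\theta^\mu\wedge\zeta^\mu=0$, and then $\zeta=0$. If instead $v\ne0$, both conclusions were obtained above.

In cases (a) and (b), equation (4) now yields
$$d\sigma_D=-d\sigma_0=p\wedge\sigma_D+q\wedge\sigma_0.\tag{9}$$
Substituting this in (6) gives the equations for $du$ and $dv$. ∎

We will use the following three conditions.

* **(P)** $\gamma=0$, $B=0$, and $u$ is a nonzero constant.
* **(C)** $\gamma^\alpha=P\theta^\alpha$, $\ d'P=-P^2\theta^0-B\bar\theta^0$, and $P\not\equiv0$.
* **(R)** $\gamma^\alpha=r^\alpha\theta^0+s^\alpha\bar\theta^0$, $\ u=0$, and $B$ is constant.

**Proposition 3.** *Let $N$ be a connected QCH manifold with $n\ge3$ in which $W$ is dense. Then exactly one of (P), (C), (R) holds on all of $N$.*

*Proof.* By continuity, Lemma 2(a) holds on $N$. If $P\equiv0$, then $B$ and $u$ are constant. For $u=0$ this is (R). For $u\ne0$ we get $\gamma=0$, and then $B=0$ by (4).

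Suppose that $U=\{P\ne0\}$ is nonempty. If $u$ vanished on an open subset of $U$, then by (7) so would $v$, contradicting the density of $W$. Hence $r=s=0$ on $U$. There the last equation of (4) reads
$$(d'P+P^2\theta^0+B\bar\theta^0)\wedge\theta^\alpha=0\quad\text{for all }\alpha.$$
As $m\ge2$, the equations in (C) hold on $U$, and therefore on $\overline U$. It remains to show that $\overline U=N$.

A point of $\overline U$ with $(P,B)\ne(0,0)$ is interior to $\overline U$. Indeed, either $P\ne0$ there, or $d'P=-B\bar\theta^0$ has real rank two, in which case the zero set of $P$ is locally a submanifold of codimension two.

Take a smooth path $c:[0,1]\to N$ starting in $U$, and let $t_0$ be maximal with $c([0,t_0])\subset\overline U$. On $[0,t_0]$ the equations
$$d'P=-(P\theta^0)P-B\bar\theta^0,\qquad dB=2v\operatorname{Re}(P\theta^0)$$
form a homogeneous real-linear ODE for $(P,B)$ with continuous coefficients. So $(P,B)\neq(0,0)$ at $c(t_0)$. This point is therefore interior to $\overline U$, which forces $t_0=1$. ∎

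## 3. Condition (C)

This section holds for all $n\ge2$. For the metric (1), take a unitary coframe $\theta_h^\alpha$ of $h$, and put $\theta^\alpha=\sqrt\tau\,\theta_h^\alpha$ and $\theta^0=d\tau/\sqrt\varphi+i\sqrt\varphi\,\vartheta$. If $\hat\omega^\alpha_\beta$ are the connection forms of $h$, the first structure equations are solved by
$$\gamma^\alpha=\frac{\sqrt\varphi}{2\tau}\theta^\alpha,\qquad\omega^0_0=\frac i2\varphi'\vartheta,\qquad\omega^\alpha_\beta=\hat\omega^\alpha_\beta+\frac{i\varphi}{2\tau}\vartheta\,\delta_{\alpha\beta}.$$
Differentiating gives the known formula
$$H(X)=\Big(\frac{H_h}{\tau}-\frac{\varphi}{\tau^2}\Big)|X_D|^4-2\Big(\frac\varphi\tau\Big)'|X_D|^2|X_L|^2-\frac{\varphi''}2|X_L|^4,\tag{10}$$
where $H_h$ is evaluated on the complex line of $X_D$. By Schur's lemma, the model is QCH with respect to $L$ exactly when $m=1$ or $H_h$ is constant.

The function $\tau$ in the next proof is a special Kähler–Ricci potential in the sense of Derdziński and Maschler [DM], as Jelonek observed [J1]. We argue directly because $N$ may be noncompact and incomplete.

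**Proposition 4.** *Let $N$ be connected and satisfy (C). Then $p$ is closed and $N$ is locally a Calabi model. Let $N'$ be the smallest covering of $N$ on which $p=d\log\tau$ for a function $\tau>0$.*

*(a) If the components of the level sets of $\tau$ are complete, then $N'$ is a Calabi model with complete levels.*

*(b) If $N$ is compact, then $N$ itself is a Calabi model with $I$ compact.*

*Proof. Step 1: the Killing field.* By (4) and (C), the form $d(P\theta^0)=B\sigma_0-|P|^2\sigma_D$ is purely imaginary, so $dp=0$. On $N'$ put
$$V=\nabla\tau=2\tau\bar Pe_0,\qquad K=JV,\qquad\varphi=|V|^2.$$
Condition (C) gives
$$\nabla V=2\tau(|P|^2-B)\operatorname{pr}_L+2\tau|P|^2\operatorname{pr}_D,\qquad d\varphi=4\tau(|P|^2-B)\,d\tau.\tag{11}$$
Thus $K$ is a nontrivial holomorphic Killing field. At a zero of $K$ we have $\nabla K\ne0$, so $B\ne0$ there. The zero set $Z$ is therefore a complex hypersurface tangent to $D$, along which $\tau$ has a normally nondegenerate local maximum or minimum. In particular $N'\setminus Z$ is connected.

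*Step 2: the metric away from $Z$.* Put $\vartheta=g(K,\cdot)/\varphi$ and $h=g|_D/\tau$. Then $\theta^0/\bar P=2\tau(d\tau/\varphi+i\vartheta)$, and (4) and (C) give
$$d(\theta^0/\bar P)=-\sigma.\tag{12}$$
Hence $\omega_g=d(\tau\vartheta)$ and $d\vartheta=\omega_h$.

The holomorphic fields $V$ and $K$ commute and span $L$, and by (11) they preserve $h$. So $h$ is a Kähler structure transverse to $L$. The flow of $V/\varphi$ translates $\tau$ and preserves $h$ and $\vartheta$. This gives (1) locally.

*Step 3: the metric near $Z$.* Let $Y\subset Z$ be a small connected open piece, on which $\tau=\tau_0$. Let $SY$ be its unit normal bundle and put $F_t(\nu)=\exp(t\nu)$.

A normal geodesic stays tangent to $L$, because $\gamma|_L=0$. It is orthogonal to the Killing field $K$, so it is tangent to $V$. By the Gauss lemma, $\tau\circ F_t$ depends only on $t$. By Step 2, $F_t^*h$ and $F_t^*\vartheta$ are independent of $t>0$. Letting $t\to0$ shows that $F_t^*h$ is the pull-back of $g|_Y/\tau_0$.

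The map $F_t$ identifies $K$ with rotation of the fibres of $SY$ at speed $2\tau_0|B|$. This speed is constant, because $\nabla K$ is parallel along $Z$; call it $2\pi/\ell$. So $F_t^*\vartheta$ is a constant multiple of a principal connection.

Along a normal geodesic, $\tau$ and $\varphi$ are smooth even functions of $t$, and $\tau''(0)\ne0$. Hence $\varphi$ is a smooth function of $\tau$ up to $\tau_0$. By (11), $|\varphi'(\tau_0)|=4\pi/\ell$. This is the model with an endpoint.

*Step 4: proof of (a).* Let $\Sigma$ be a level component in $N'\setminus Z$, and let $\psi_t$ be the flow of $V/\varphi$. We claim that all points of $\Sigma$ have the same maximal existence interval.

Let $c:[0,1]\to\Sigma$ be a smooth path. Suppose that $\psi_t(c(\rho))$ exists for all $t$ in a compact interval containing $0$ and all $\rho<\rho_0$. Then $\varphi(\psi_tc(\rho))$ depends only on $t$. By (1), the paths $\rho\mapsto\psi_tc(\rho)$ have uniformly bounded speed. They lie in complete levels, so they converge as $\rho\to\rho_0$, uniformly in $t$. The limit is a curve in $N'\setminus Z$, and it is the trajectory of $c(\rho_0)$. Existence on a compact interval is also an open condition, so the claim follows.

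Thus the flow embeds some $\Sigma\times I^\circ$ as an open subset of $N'\setminus Z$, and it maps level components onto level components. The open subsets obtained in this way partition the connected set $N'\setminus Z$. Hence $N'\setminus Z=\Sigma\times I^\circ$.

Now let $Y$ be a whole component of $Z$, with $\tau=\tau_0$ on $Y$. Each normal geodesic begins a maximal trajectory, so $\tau_0$ is an endpoint of $I^\circ$. For a suitable fixed $t$ we get an injective map $F_t:SY\to\Sigma$. By Step 3 and the completeness of $Y$, the tensor $F_t^*(h+\vartheta^2)$ is a complete Riemannian metric on $SY$. So $F_t$ is a covering, hence a diffeomorphism. Therefore $Y$ is the only component of $Z$ at this end, and it is obtained by collapsing the Reeb circles.

*Step 5: proof of (b).* If $N$ is compact, then $N'$ is complete, so (a) applies. The form $\theta^0/\bar P$ is defined on $N$ wherever $P\neq 0$. Since $\omega_g$ is not exact, (12) shows that $Z\ne\emptyset$. A deck transformation multiplies $\tau$ by a positive constant and preserves the finite nonempty set $\tau(Z)$. The constant is therefore $1$, and $N'=N$. ∎

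## 4. Condition (R)

This section also holds for all $n\ge2$. Under (R) we have $\gamma|_D=0$, so $D$ is a totally geodesic foliation.

**Proposition 5.** *Every ruled model is Kähler and QCH, with $u=0$. Every QCH manifold satisfying (R) is locally a ruled model.*

*Proof.* Fix a unitary frame at a point $o\in\mathbb X$. This identifies $G$ with the unitary frame bundle of $\mathbb X$, and $\mathfrak g$ with $\mathfrak u(n)\oplus\mathbb C^n$. Let $\Pi_0$ be the hyperplane through $o$ orthogonal to $e_0$, and put $\kappa_0=\kappa_{\Pi_0}=\operatorname{diag}(i,0,\dots,0)$.

Given a unitary coframe $\theta$ and a unitary connection $\omega$ on an almost Hermitian manifold, put $\varpi=\omega+\theta$. The $\mathbb C^n$-part of its curvature $d\varpi+\frac12[\varpi\wedge\varpi]$ is the torsion. The $\mathfrak u(n)$-part is $\Omega^i_j-B(\theta^i\wedge\bar\theta^j+\delta_{ij}\sigma)$.

On a ruled model, choose locally a smooth $G$-valued map $\chi$ with $\chi o=z$ and $\chi\Pi_0=\Pi(x,y)$. Put
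$$\varpi=\chi^{-1}d\chi+\operatorname{Ad}(\chi^{-1})A\,dx.\tag{13}$$
Its $\mathbb C^n$-part is the unitary coframe $\chi_*^{-1}\Theta$. Its curvature is
$$\operatorname{Ad}(\chi^{-1})\,dA\wedge dx=\lambda\kappa_0\,dy\wedge dx .$$
So the torsion vanishes and the model is Kähler. The form $\theta^0$ vanishes on $\ker dx\cap\ker dy$, so $i\lambda\,dy\wedge dx=v\sigma_0$ for a real function $v$. This is (3) with $u=0$.

Conversely, assume (R). Choose coordinates $(x,y,w)$ on a cube so that the leaves of $D$ are the sets where $x$ and $y$ are constant. Choose an adapted frame. By (3), the curvature of $\varpi$ is $\lambda\kappa_0\,dy\wedge dx$ for some real function $\lambda$. It vanishes on every slice $x=\text{const}$. We can therefore solve $\chi^{-1}d\chi=\varpi$, first along the $x$-axis and then along each slice. This gives (13) with a $\mathfrak g$-valued function $A$ vanishing on the $x$-axis. The curvature equation becomes
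$$\partial_wA=0,\qquad\partial_yA=\lambda\operatorname{Ad}(\chi)\kappa_0 .$$

Along the leaves, $\theta^0=\gamma=0$, so $\chi^{-1}d\chi$ takes values in the Lie algebra of the stabiliser of $\Pi_0$. Hence $\Pi=\chi\Pi_0$ depends only on $(x,y)$. The same is then true of $\lambda$, and $A$ is given by (2). Finally, the map $(x,y,\chi o)$ pulls $\Theta$ back to $\chi_*\theta$. It is therefore a local holomorphic isometry into the ruled model. ∎

The first half of the next proof is the classical splitting-tensor argument for nullity foliations; compare [Ma, Sz].

**Proposition 6.** *Let $M$ be complete, and let $N\subset M$ be a connected open QCH subset satisfying (R). Suppose that $w>0$ is a smooth function on $N$ with $(dw-wq)|_D=0$, and that $w\to0$ at every boundary point of $N$. Then:*

*(a) $B\le0$ and $|r|,|s|\le\sqrt{-B}$. In particular, $\gamma=0$ if $B=0$.*

*(b) If $B<0$ and $N$ has finite volume, then $m=1$, $s=0$ and $|r|^2=-B$.*

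*Proof.* Write $\langle X,Y\rangle=\sum X^i\bar Y^i$. Contract the last equation of (4) with $T\in D$. With $e_0$ parallel in the direction $T$, we obtain
$$\nabla_Tr=\langle T,s\rangle r+\langle r,T\rangle s,\qquad\nabla_Ts=\langle T,r\rangle r+\langle s,T\rangle s+BT.\tag{14}$$
Define $C_T:L\to L$ by $C_TX=-(\nabla_XT)_L$. Identifying $L$ with $\mathbb C$, we have
$$C_Tz=\langle T,s\rangle z+\langle T,r\rangle\bar z,\qquad\operatorname{tr}C_T=q(T).$$

Along a unit-speed geodesic in a leaf, with velocity $T$, equations (14) give $C_T'=C_T^2+B$. Solve $\Lambda'=-C_T\Lambda$ with $\Lambda(0)=\mathrm{Id}$. Then $\Lambda$ is invertible, $\Lambda''=-B\Lambda$, and $w\det\Lambda$ is constant.

On bounded intervals $\Lambda$ is bounded, so $w$ is bounded away from zero. The geodesic therefore never reaches $\partial N$, and the leaves are complete.

Let $T\in D$ and $X\in L$ be unit vectors. Since $C_{e^{it}T}=e^{it}C_T$, we may rotate $T$ so that $C_TX=\mu X$ with $\mu=|C_TX|$. Then $\Lambda X=yX$, where
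$$y''=-By,\qquad y(0)=1,\qquad y'(0)=-\mu.$$
The function $y$ has no real zero. Hence $B\le0$ and $\mu\le\sqrt{-B}$. The operator norm of $C_T$ is $|\langle T,s\rangle|+|\langle T,r\rangle|$, so (a) follows.

The trace of $\nabla s$ over $D$ is given by (14), and its trace over $L$ is $-\operatorname{tr}C_s=-2|s|^2$. Thus
$$\tfrac12\operatorname{div}s=(m-1)B+(B+|r|^2)-|s|^2 .$$
By (a), all three terms are nonpositive. The field $s$ is bounded and tangent to complete leaves, so it generates a flow of diffeomorphisms of $N$. In positive time their Jacobians are at most $1$. If $N$ has finite volume, the Jacobians must equal $1$. Then $\operatorname{div}s=0$, all three terms vanish, and (b) follows. ∎

## 5. Proofs for $n\ge3$

**Proof of Theorem A.** By Lemma 1, $N$ is QCH. Propositions 3, 4 and 5 and formula (10) give the three local forms. They exclude each other because $L$ is unique on $W$. The converse follows from (10) and Proposition 5, and is clear for products.

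Let $M$ be complete. The oscillation of $H$ on the unit sphere is a continuous function on $M$. On $W$ it is a fixed norm of $(u,v)$. Hence $(u,v)\to0$ at $\partial N$.

*Case (P).* Here $u$ is a nonzero constant, so $\partial N=\emptyset$.

*Case (C).* Here $q=0$, so $du$ and $dv$ vanish on $D$ by (7). Also $du\wedge p=0$, and $dv\wedge p=d(dB)=0$. So $u$ and $v$ are constant on each level component of $\tau$. A path of finite length in such a component therefore projects to a path whose limit in $M$ lies in $N$. The levels are thus complete, and Proposition 4(a) applies.

*Case (R).* By (7), Proposition 6 applies with $w=|v|$. Since $m\geq2$, it gives the stated conclusions.

For an example with $B<0$, take the hypersurface $\{z_2=z_1^2\}$ in the unit ball of $\mathbb C^{n+1}$, with the complex hyperbolic metric of curvature $H=4B$. It is closed in the ball, hence complete. The Christoffel symbols of the ball have the form $\delta^k_ia_j+\delta^k_ja_i$. So, as in Euclidean space, the second fundamental form $\mathrm{II}$ is a nowhere vanishing multiple of $dz_1^2$. The Gauss equation $H(X)=4B-2|\mathrm{II}(X,X)|^2$ gives $u=0$ and $v<0$ everywhere, with $D=\ker dz_1$. ∎

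**Proof of Theorem B for $n\ge3$.** Apply Proposition 3 to $M$. Condition (P) gives a local product. Condition (C) gives the second alternative, by Proposition 4(b) and (10).

Under (R), apply Proposition 6 with $w=|v|$ to each component of $W$. The volume is finite and $m\ge2$, so $B=0$ and $\gamma=0$ on $W$. By density $\gamma=0$ on $M$, and $M$ is a local product with $Y$ flat. The converse again follows from (10). ∎

## 6. Proof of Theorem B for surfaces

Now $m=1$, and we write $\gamma=P\theta^1+Q\bar\theta^1+r\theta^0+s\bar\theta^0$ with scalar coefficients. Exchanging $L$ and $D$ exchanges $u$ and $v$, and sends $(P,Q,r,s)$ to $(-\bar s,-\bar r,-\bar Q,-\bar P)$.

**Step 1: $r=Q=0$.** Suppose that $N$ is a component of $\{r\ne0\}$. By (8), $u=0$ on $N$, so $v\ne0$ on a dense subset of $N$. Then (8) gives $Q=0$, $P=0$ and $dB=0$. Thus $N$ satisfies (R).

For $m=1$, equation (14) reads $\nabla_Tr=q(T)r$. So Proposition 6 applies with $w=|r|$. It gives $s=0$ and $|r|^2=-B>0$. As $|r|$ is constant on $N$, we have $N=M$.

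The last equation of (4) now reduces to $d'r\wedge\theta^0=0$. Since $|r|$ is constant, $d'r=0$. So $r$ is a nonzero parallel section of $D\otimes L^{-2}$, and $d\omega^1_1=2\,d\omega^0_0$. On the other hand,
$$d\omega^1_1=\Omega^1_1+\gamma\wedge\bar\gamma=2B\sigma_D .$$
Hence $\operatorname{tr}\Omega=3B\sigma_D$. The Ricci tensor thus has eigenvalue $0$ on $L$ and a negative constant eigenvalue on $D$.

By [ADM, Theorem 2], a compact Kähler surface whose Ricci tensor has two distinct constant eigenvalues, not both negative, is locally symmetric. Then $L$ is parallel, contradicting $r\ne0$. So $r\equiv0$, and by symmetry $Q\equiv0$.

**Step 2: two closed forms.** We now have $\gamma=P\theta^1+s\bar\theta^0$. The $(1,0)$-forms of $\bar J$ are spanned by $\theta^0$ and $\bar\theta^1$, and they include $\bar\gamma$. By (4), $\bar J$ is integrable.

Write $d'P=P_0\theta^0+P_1\theta^1+P_{\bar0}\bar\theta^0+P_{\bar1}\bar\theta^1$, and likewise for $s$. The last equation of (4) is equivalent to
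$$P_0=-P^2,\quad P_{\bar1}=Ps,\quad s_0=-Ps,\quad s_{\bar1}=s^2,\quad s_1-P_{\bar0}=B.\tag{15}$$
Put $\varepsilon=\operatorname{Im}s_1=\operatorname{Im}P_{\bar0}$. From (4) and (15),
$$\begin{aligned}dp&=-p\wedge q-2i\varepsilon\sigma_0+2\operatorname{Re}\big[(2P\bar s-P_1)\,\theta^0\wedge\theta^1\big],\\ dq&=-p\wedge q+2i\varepsilon\sigma_D+2\operatorname{Re}\big[(2P\bar s+\overline{s_{\bar0}})\,\theta^0\wedge\theta^1\big].\end{aligned}\tag{16}$$
So $d(p-q)$ is a multiple of $\omega_g$ plus the real part of a $(2,0)$-form, that is, it is self-dual. An exact self-dual form $\alpha$ on a compact 4-manifold vanishes, because $\int|\alpha|^2=\int\alpha\wedge\alpha=0$; compare [AG]. Therefore
$$d(p-q)=0,\qquad\varepsilon=0,\qquad\overline{s_{\bar0}}=-P_1 .$$

By (9), $d(\sigma_0-\sigma_D)=2(p-q)\wedge(\sigma_0-\sigma_D)$. Thus $(g,\bar J)$ is locally conformally Kähler, with Lee form $2(p-q)$.

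Since $(M,J)$ is Kähler, $b_1(M)$ is even. So the compact complex surface $(M,\bar J)$ admits a Kähler metric [Bu]. By Vaisman's theorem [V], a locally conformally Kähler metric on a compact complex manifold admitting a Kähler metric has exact Lee form. Hence $p-q=d\log f$ for a function $f>0$ on $M$.

Now (16) gives
$$d(fp)=d(fq)=2f\operatorname{Re}\big[(2P\bar s-P_1)\,\theta^0\wedge\theta^1\big].$$
This form is again exact and self-dual, so it vanishes. Thus $fp$ and $fq$ are closed, and
$$P_1=2P\bar s=-\overline{s_{\bar0}}.\tag{17}$$

**Step 3: two Killing potentials.** Locally write $fp=d\xi$ and $fq=d\eta$, with $\xi-\eta=f$. Then $\partial\xi=fP\theta^0$ and $\partial\eta=f\bar s\theta^1$. By (15) and (17), the $(1,0)$-parts of $d'(fP)$ and $d'(f\bar s)$ are $fP\bar s\,\theta^1$ and $-fP\bar s\,\theta^0$. The $(2,0)$-parts of the Hessians are therefore
$$\nabla^{1,0}\partial\xi=-\nabla^{1,0}\partial\eta=\frac{\partial\xi\otimes\partial\eta+\partial\eta\otimes\partial\xi}{\xi-\eta}.$$
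It follows that $\xi+\eta$ and $\xi\eta$ have $J$-invariant Hessians. So
$$K_1=J\nabla(\xi+\eta),\qquad K_2=J\nabla(\xi\eta)$$
are holomorphic Killing fields.

The holomorphic vector field $V$ dual to the closed form $f(p+q)$ is globally defined. At a maximum point $x_0$ of $f$ we have $p=q$. Since $p$ vanishes on $D$ and $q$ on $L$, both vanish at $x_0$, and $V(x_0)=0$.

For any real harmonic 1-form $\alpha$, the function $\alpha(V)$ is the real part of a holomorphic function. It is constant, hence zero. So $f(p+q)$ is orthogonal to all harmonic forms and is exact. Thus $\xi$ and $\eta$ can be chosen globally, with $\xi-\eta=f>0$.

**Step 4: $\xi$ or $\eta$ is constant.** This step is a variant of the rigidity of compact orthotoric manifolds [ACGT]. Suppose that neither function is constant.

We first show that $d\xi$ and $d\eta$ are both nonzero at some point. Otherwise $\eta$ equals a constant $c$ on a ball where $d\xi\ne0$. The Killing potential $(\xi-c)(\eta-c)$ then vanishes on an open set, hence everywhere. So $M$ is the disjoint union of the closed sets $\{\xi=c\}$ and $\{\eta=c\}$. This forces $\eta\equiv c$, a contradiction.

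Since $\nabla\xi\in L$ and $\nabla\eta\in D$, the functions $\xi$ and $\eta$ Poisson commute. Hence $K_1$ and $K_2$ commute. They are independent exactly where $d\xi\ne0$ and $d\eta\ne0$. Both vanish at $x_0$, so the closure of the group they generate embeds in $U(2)$ and is a 2-torus.

Thus $M$ is a toric symplectic manifold with moment map $(y_1,y_2)=(\xi+\eta,\xi\eta)$. Its image $\Delta$ is a Delzant polygon [D], whose boundary consists of critical values. It lies in the region $y_1^2>4y_2$, on which the roots $\xi>\eta$ of $t^2-y_1t+y_2$ are analytic coordinates.

At each point of an edge, the coordinate $\xi$ is a critical value of the function $\xi$, or the coordinate $\eta$ is a critical value of $\eta$. If both coordinates were nonconstant on the edge, both would have nonzero derivative on a subsegment, contradicting Sard's theorem. So on each edge $\xi$ or $\eta$ equals a constant $c$, and the edge lies on the line $y_2=cy_1-c^2$.

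In the coordinates $(\xi,\eta)$, the region $\Delta$ is therefore bounded by horizontal and vertical segments and has only convex corners. Hence it is a rectangle $[c_3,c_4]\times[c_1,c_2]$. Since $\xi>\eta$ on it, $c_1<c_2<c_3<c_4$.

So $\Delta$ is a quadrilateral whose edges have four distinct slopes $c_i$. But every Delzant quadrilateral has two parallel edges, because a smooth complete plane fan with four rays is that of a Hirzebruch surface [F, §2.5]. This is a contradiction.

**Step 5: conclusion.** By Step 4, after possibly exchanging $L$ and $D$, we have $s\equiv0$. If also $P\equiv0$, then $\gamma=0$ and $M$ is a local product. Otherwise (15) and (17) give condition (C), and Proposition 4(b) applies. Conversely, products of two Riemann surfaces are QCH, and so are all Calabi models with $m=1$, by (10). ∎

## 7. The density assumption is necessary

**Proposition 7.** *For every $n\ge2$, the blow-up of $\mathbb{CP}^n$ at $n+1$ distinct points carries a QCH structure.*

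*Proof.* A small punctured geodesic ball in $\mathbb{CP}^n$ is the model (1) with $\Sigma=S^{2n-1}$, $\ell=2\pi$, $I=(0,\delta)$ and $\varphi=2\tau(1-\tau)$.

Choose $0<\tau_0<\delta$. Replace $\varphi$ by a smooth function on $[\tau_0,\delta)$ that agrees with $\varphi$ near $\delta$, is positive for $\tau>\tau_0$, and vanishes at $\tau_0$ with derivative $2$. This replaces the ball by its blow-up, and the new metric is QCH there by (10). Do this in $n+1$ disjoint balls.

Since $\chi(\mathbb{CP}^n)=n+1$, Hopf's theorem extends the radial vector fields of the balls to a nowhere vanishing vector field on their complement. Its complex span extends $L$ smoothly. Outside the balls $H$ is constant, so the QCH condition holds for this extension. ∎

This manifold is compact and simply connected, with $b_2=n+2$. The simply connected manifolds in Theorem B all have $b_2=2$.

## References

[ACG] V. Apostolov, D. Calderbank, P. Gauduchon, *Ambitoric geometry I: Einstein metrics and extremal ambikähler structures*, arXiv:1302.6975.

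[ACGT] V. Apostolov, D. Calderbank, P. Gauduchon, C. Tønnesen-Friedman, *Hamiltonian 2-forms in Kähler geometry II: global classification*, J. Differential Geom. 68 (2004).

[ADM] V. Apostolov, T. Drăghici, A. Moroianu, *A splitting theorem for Kähler manifolds whose Ricci tensors have constant eigenvalues*, Internat. J. Math. 12 (2001); arXiv:math/0007122.

[AG] V. Apostolov, P. Gauduchon, *The Riemannian Goldberg–Sachs theorem*, Internat. J. Math. 8 (1997).

[Bu] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999).

[C] E. Calabi, *Extremal Kähler metrics*, in Seminar on Differential Geometry, Princeton, 1982.

[D] T. Delzant, *Hamiltoniens périodiques et images convexes de l'application moment*, Bull. Soc. Math. France 116 (1988).

[DM] A. Derdziński, G. Maschler, *Special Kähler–Ricci potentials on compact Kähler manifolds*, J. Reine Angew. Math. 593 (2006).

[F] W. Fulton, *Introduction to Toric Varieties*, Princeton, 1993.

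[GM1] G. Ganchev, V. Mihova, *Kähler manifolds of quasi-constant holomorphic sectional curvatures*, Cent. Eur. J. Math. 6 (2008); arXiv:math/0505671.

[GM2] G. Ganchev, V. Mihova, *Warped product Kähler manifolds and Bochner–Kähler metrics*, arXiv:math/0605082.

[J1] W. Jelonek, *Kähler manifolds with quasi-constant holomorphic curvature*, Ann. Global Anal. Geom. 36 (2009); arXiv:0806.4708.

[J2] W. Jelonek, *Kähler surfaces with quasi-constant holomorphic curvature*, arXiv:1403.1977.

[J3] W. Jelonek, *Complex foliations and Kähler QCH surfaces*, Colloq. Math. 156 (2019), 229–242.

[J4] W. Jelonek, *Generalized orthotoric Kähler surfaces*, Ann. Polon. Math. 128 (2022), 193–220.

[J5] W. Jelonek, *Calabi type Kähler surfaces*, arXiv:2608.25949.

[JM] W. Jelonek, E. Mulawa, *Generalized Calabi type Kähler surfaces*, arXiv:1906.11640.

[Ma] R. Maltz, *The nullity spaces of curvature-like tensors*, J. Differential Geom. 7 (1972).

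[Sz] Z. I. Szabó, *Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$, II: global versions*, Geom. Dedicata 19 (1985).

[V] I. Vaisman, *On locally and globally conformal Kähler manifolds*, Trans. Amer. Math. Soc. 262 (1980).
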